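\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\usepackage{slashed}

\begin{document}

\title{Analysis of the strong decays and production of $D_2^*(3000)$:
optimal tests of its light spin and a sum-rule bound on the $1F$
assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The charmed meson $D_2^*(3000)$ has been placed in the $1F$ doublet,
with light spin $j=5/2$, using its $D^*\pi/D\pi$ ratio, and in the $2P$
doublet, with $j=3/2$, using a model of its production. We prove that
this ratio separates the two cases only if spin-symmetry breaking
rotates the decay amplitudes by less than $5.8^\circ$. Breaking of that
size is already seen in $D_2^*(2460)$. The $P$-wave ratio
$D_1(2420)\pi/D_2^*(2460)\pi$ differs by a factor of 81 between the two
cases and tolerates $26.6^\circ$. An interference observable has no
first-order correction and tolerates $45^\circ$, the largest value
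possible. We also bound the production without using wave functions.
In the heavy quark limit with factorization, the measured $B\to D$ form
factor and unitarity give
${\cal B}(B^-\to X^0\pi^-)<2.2\times10^{-6}$ for every $j^P=5/2^+$
state $X$ at 3214 MeV. The leading-order $1F$ description then supplies
at most 37\% of the central LHCb signal. The present data do not settle
the assignment.
\end{abstract}
\maketitle

\section{Introduction}

Amplitude analyses of $B$ decays now reach charmed mesons above 3 GeV,
where several doublets contain states of equal spin and parity. In
$B^-\to D^+\pi^-\pi^-$, LHCb found a $2^+$ resonance
$D_2^*(3000)$ with \cite{lhcb}
\begin{gather}
M=3214\pm29\pm33\pm36~\text{MeV},\\
\Gamma=186\pm38\pm34\pm63~\text{MeV},\\
{\cal B}_{\rm sig}=(2\pm1\pm1\pm1)\times10^{-6}.\label{sig}
\end{gather}
Here ${\cal B}_{\rm sig}$ is the product of the branching fractions for
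$B^-\to D_2^*(3000)^0\pi^-$ and $D_2^*(3000)^0\to D^+\pi^-$. The light
degrees of freedom of a $2^+$ meson carry $j=3/2$ ($P$ wave) or $j=5/2$
($F$ wave), and the question is which.

Gupta and Upadhyay \cite{gu} used the leading-order heavy meson
Lagrangian, as did Wang \cite{wang}. They found
$\Gamma(D^*\pi)/\Gamma(D\pi)=1.06$ for $2P$ and $0.40$ for $1F$. They
chose $1F$ because no $D^*\pi$ signal had been reported, and extracted a
coupling $g_{ZH}=0.15$. A $^3P_0$ calculation preferred $3P$
\cite{3p0}. Campanella, Colangelo and De Fazio \cite{ccd} added ratios
for decays to light vector mesons. Zhang {\it et al.} \cite{bs} computed
the production rate with Bethe--Salpeter wave functions and selected
$2P$. Studies from 2026 still use both $1F$ and $3P$ \cite{recent}. To
our knowledge the $D^*\pi/D\pi$ ratio has not been measured, and the
state is not among those determined in $B^-\to D^{*+}\pi^-\pi^-$
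\cite{lhcb2}.

The decay argument therefore lacks control of symmetry breaking, and the
production argument depends on a model. We address both points. For the
decays, we find exactly how much breaking each test can tolerate and
give a test that attains the maximum. For the production, we obtain a
leading-order bound that covers $1F$, $2F$ and any other $5/2^+$
configuration, together with their spin partners.

Our tools come from earlier work. The decay amplitudes in the symmetry
limit are due to Isgur and Wise \cite{iw1}, and relative signs of
couplings have long been used to classify baryons \cite{ks}. The
production bound starts from the Bjorken sum rule \cite{iw2} in the
non-forward form of Uraltsev \cite{ur} and of Le Yaouanc, Oliver and
Raynal \cite{lor1}. The last authors also wrote the baryon sum rule as a
Legendre series \cite{lor2}, and our Eq.~(\ref{sr}) is its meson
counterpart. What we add are the sharp tolerances, the observables that
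attain them, and a numerical production bound from the measured form
factor.

Section II contains the derivations, Section III applies them to
$D_2^*(3000)$, and Section IV gives our conclusions.

\section{Framework}

For $m_Q\to\infty$ the heavy quark spin $\bm s_Q$ and the angular
momentum $j$ of the light degrees of freedom are separately conserved.
Mesons form doublets with $J=j\pm\frac12$ and parity $(-1)^{\ell+1}$,
where $\ell=j\pm\frac12$. We use $\ell$ only as a parity label and assume
no quark model. The $\frac12^-$ ground state is $(D,D^*)$, and the lowest
$\frac32^+$ doublet is $(D_1(2420),D_2^*(2460))$.

{\it Strong decays.} Let a meson of spin $J$ and mass $M$ decay to a
doublet of light spin $j'$. The emitted light meson has orbital angular
momentum $L$ and total angular momentum $K$, so that $K=L$ for a pion.
Put $n=j'+\frac12$. The daughters have spins $J'_-=n-1$ and $J'_+=n$.
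When both are allowed, the final states $|-\rangle$ and $|+\rangle$ span
a two-dimensional space. We define the reduced amplitudes
$A=(A_-,A_+)$ by removing the phase space,
\begin{equation}
\Gamma_\pm=|A_\pm|^2\,\frac{M_\pm}{M}\,p_\pm^{2L+1},\label{red}
\end{equation}
where $M_\pm$ and $p_\pm$ are the daughter masses and momenta.

The operator
\begin{equation}
{\cal O}=\frac{4\,\bm s_Q\cdot\bm J-1}{2J+1}
\end{equation}
equals $+1$ for $j=J-\frac12$ and $-1$ for $j=J+\frac12$. Within the
multiplet $J'_\pm$, the projection theorem replaces $\bm s_Q$ by
$\pm\bm J'/2n$. Also
$2\bm J'\cdot\bm J=J(J+1)+n^2\pm n-K(K+1)$. Hence
$\langle\pm|{\cal O}|\pm\rangle=\pm c$, with
\begin{equation}
c=\frac{J(J+1)+n^2-K(K+1)}{n(2J+1)}.\label{c}
\end{equation}
Since ${\cal O}^2=1$, the off-diagonal element has modulus
$s=\sqrt{1-c^2}$, and we choose phases to make it positive. In the
symmetry limit $A$ is an eigenvector of ${\cal O}$, so
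\begin{equation}
\frac{A_+}{A_-}=
\begin{cases}
+\sqrt{(1+c)/(1-c)}, & j=J-\frac12,\\[2pt]
-\sqrt{(1-c)/(1+c)}, & j=J+\frac12.
\end{cases}\label{eig}
\end{equation}

At finite $m_c$ the vector $A$ moves away from the normalized
eigenvector $A_0$. We measure the departure by
\begin{equation}
\cos\delta=|A_0^\dagger A|/\|A\| .
\end{equation}
The angle $\delta$ is of order $1/m_c$. It includes state mixing,
subleading vertices and any momentum dependence omitted from
Eq.~(\ref{red}). Suppose we know only that $\delta\le\delta_{\max}$. A
measurement {\it separates} the two values of $j$ if no outcome is
compatible with both. Its {\it tolerance} is the supremum of the
$\delta_{\max}$ for which it does so. The tolerances are
\begin{align}
\Gamma_+/\Gamma_-&:\quad \tfrac12\arcsin|c|,\label{t1}\\
\text{sign of Re}(A_+A_-^*)&:\quad 45^\circ-\tfrac12\arcsin|c|,
\label{t2}\\
{\cal W}&:\quad 45^\circ,\label{t3}
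\end{align}
where
\begin{equation}
{\cal W}=\frac{c\,(|A_+|^2-|A_-|^2)+2s\,{\rm Re}(A_+A_-^*)}
{|A_+|^2+|A_-|^2}.\label{W}
\end{equation}
No function of $A$ has a tolerance above $45^\circ$.

To prove this we use the Bloch sphere, as in two-state discrimination
\cite{hel}. Define the unit vector
\begin{equation}
\bm b=\frac{(2{\rm Re}\,A_+A_-^*,\;2{\rm Im}\,A_+A_-^*,\;
|A_+|^2-|A_-|^2)}{\|A\|^2}.
\end{equation}
The two eigenvectors correspond to $\pm\bm b_0$, with
$\bm b_0=(s,0,c)$. A departure $\delta$ moves $\bm b$ by the angle
$2\delta$. The two hypotheses thus fill antipodal caps of radius
$2\delta_{\max}$.

The projections of these caps on any axis are intervals $I$ and $-I$.
They are disjoint exactly when the caps do not reach the great circle
perpendicular to that axis. The rate ratio determines $b_3$ and nothing
else, the sign test uses $b_1$, and ${\cal W}=\bm b\cdot\bm b_0$. The
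corresponding great circles lie at angles $\arcsin|c|$, $\arcsin s$ and
$90^\circ$ from $\bm b_0$. This gives Eqs.~(\ref{t1})--(\ref{t3}). At
$\delta_{\max}=45^\circ$ the caps themselves meet, so no function of $A$
can do better.

It also follows that
\begin{equation}
{\cal W}=\pm\cos2\delta=\pm1+O(1/m_c^2)\label{prot}
\end{equation}
for $j=J\mp\frac12$. The first-order correction is absent for the same
reason as in the Ademollo--Gatto theorem \cite{ag}. A rate ratio has no
such protection.

The states $D\pi$ and $D^*\pi$ do not interfere with each other, so
their relative phase needs a reference. It is supplied by
$D_2^*(2460)$, which lies in the same partial wave as
$X=D_2^*(3000)$. Let $r_{R,f}$ be the fitted residue of resonance $R$ in
$B^-\to f\pi^-$, with the barrier factors removed. Pole residues
factorize as $r_{R,f}=N_f\Pi_RA_{R,f}$. Here $\Pi_R$ is the production
amplitude, and $N_f$ contains the normalization and phase conventions of
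the analysis of final state $f$. Both cancel in
\begin{equation}
{\cal D}=\frac{r_{X,D^*\pi}\;r_{2460,D\pi}}
{r_{X,D\pi}\;r_{2460,D^*\pi}} .\label{D}
\end{equation}
For this channel $c=1/5$, and Eq.~(\ref{eig}) gives
\begin{equation}
{\cal D}=+1\ \ (j=\tfrac32),\qquad
{\cal D}=-\tfrac23\ \ (j=\tfrac52).
\end{equation}

Now allow departures $\delta$ for $X$ and $\delta_0$ for the reference,
both below $45^\circ$. The phase of $A_+/A_-$ is the azimuth of $\bm b$.
For $\sin2\delta<s$ it changes by at most $\arcsin(\sin2\delta/s)$. The
two phase changes sum to less than $90^\circ$, and ${\rm Re}\,{\cal D}$
keeps its sign, whenever
\begin{equation}
\sin^22\delta+\sin^22\delta_0<s^2=\tfrac{24}{25}.\label{ref}
\end{equation}
None of these results assumes factorization of the weak decay.

{\it Production.} In the heavy quark limit a $b\to c$ matrix element is
a heavy quark spinor bilinear times an overlap of light states
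\cite{iw2}. For the ground state with velocity $v$ and spin projection
$\sigma$,
\begin{equation}
\langle v_f,\sigma'|v_i,\sigma\rangle
=\xi(v_i\cdot v_f)\,\bar U(v_f,\sigma')U(v_i,\sigma),\label{ov}
\end{equation}
where $\bar UU=1$ and $\xi$ is the Isgur--Wise function. The non-forward
sum rule \cite{ur,lor1} states that a complete set of light states at
any third velocity $v'$ may be inserted in Eq.~(\ref{ov}). We neglect
radiative corrections to it.

Let $P_X(w)$, with $w=v\cdot v'$, be the probability that the ground
state at velocity $v$ is found in the doublet $X$ at velocity $v'$. Let
${\cal S}_{j^P}(w)$ be the sum of $P_X$ over all states with given $j$
and parity, including the continuum. Then
\begin{gather}
P_X\le{\cal S}_{j^P}=\frac{j+\frac12}{1-u}\,
\big(\xi_\ell-u\,\xi_{2j-\ell}\big),\label{sr}\\
\xi_\ell=\frac12\int_{-1}^1dx\,P_\ell(x)\,
\xi\big(w^2-(w^2-1)x\big),\label{xil}
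\end{gather}
where $u=(w-1)/(w+1)$ and $P_\ell$ is a Legendre polynomial.

For the proof, take $v'$ at rest and
$v(\bm n)=(w,\sqrt{w^2-1}\,\bm n)$. As a matrix in spin,
Eq.~(\ref{ov}) becomes
\begin{equation}
{\cal K}(\bm n',\bm n)=\frac{\xi(y)}{1-u}
\big[1-u\,(\bm\sigma\cdot\bm n')(\bm\sigma\cdot\bm n)\big],
\end{equation}
with $y=w^2-(w^2-1)\,\bm n\cdot\bm n'$. Let $\Omega_{j\ell m}$ be the
spinor harmonics, orthonormal with measure $d\bm n/4\pi$, and define
\begin{equation}
|j\ell m\rangle=\int\frac{d\bm n}{4\pi}\sum_\sigma
\Omega^\sigma_{j\ell m}(\bm n)\,|v(\bm n),\sigma\rangle .
\end{equation}
This state has light spin $j$ and parity $(-1)^{\ell+1}$.

Convolution with $\xi(y)$ multiplies a harmonic of degree $\ell$ by
$\xi_\ell$. Moreover
$\bm\sigma\cdot\bm n\,\Omega_{j\ell m}=-\Omega_{j,2j-\ell,m}$. The squared
norm of $|j\ell m\rangle$ is therefore
$(\xi_\ell-u\xi_{2j-\ell})/(1-u)$. By completeness of the harmonics,
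$|v(\bm n),\sigma\rangle=\sum\Omega^{\sigma*}_{j\ell m}(\bm n)
|j\ell m\rangle$. The identity
$\sum_m|\Omega^\sigma_{j\ell m}|^2=j+\frac12$ then gives the equality in
Eq.~(\ref{sr}). The inequality holds because every term of
${\cal S}_{j^P}$ is nonnegative.

As a check, the strengths sum to
$\sum_\ell(2\ell+1)\xi_\ell=\xi(1)=1$. Their positivity as $w\to1$ gives
$-\xi'(1)\ge\frac34$ and $\xi''(1)\ge-\frac54\xi'(1)$, the known bounds
of Refs.~\cite{ur,lor1}.

For $\bar B\to X\pi^-$ we use factorization \cite{fact} with
coefficient $a_F$, and neglect $m_\pi$. A local $V-A$ current cannot
create a meson with $J\ge2$ from the vacuum, so only the color-allowed
term survives. With $q=m_Bv-Mv'$, and spins quantized along the recoil,
\begin{multline}
\bar U'\slashed q(1-\gamma_5)U=(m_B-M)\sqrt{\tfrac{w+1}2}\\
\pm(m_B+M)\sqrt{\tfrac{w-1}2}
\label{spinor}
\end{multline}
for the two heavy quark spin states. At $q^2=0$ the two terms have equal
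size. One spin state drops out and the other gives
$(m_B^2-M^2)/\sqrt{m_BM}$.

The state normalizations supply $2\sqrt{m_BM}$. The Clebsch--Gordan
coefficients of the $B$, and of either member of $X$ at zero helicity,
each have modulus $1/\sqrt2$. Hence for either member
\begin{equation}
\Gamma(\bar B\to X\pi^-)=\frac{G_F^2|V_{cb}V_{ud}a_F|^2f_\pi^2}
{32\pi m_B^3}(m_B^2-M^2)^3P_X ,\label{rate}
\end{equation}
with $u=(m_B-M)^2/(m_B+M)^2$.

The argument of $\xi$ in Eq.~(\ref{xil}) runs from 1 to $2w^2-1$. In
terms of
\begin{equation}
z=\frac{\sqrt{y+1}-\sqrt2}{\sqrt{y+1}+\sqrt2},
\end{equation}
this range is $0\le z\le u$. The decay $B\to D\ell\nu$ covers $z$ up to
$z_0=(\sqrt{m_B}-\sqrt{m_D})^2/(\sqrt{m_B}+\sqrt{m_D})^2$. The bound
therefore needs no extrapolation when
\begin{equation}
M\ge\sqrt{m_Bm_D}=3.14~\text{GeV},
\end{equation}
which includes the central mass of $D_2^*(3000)$.

\section{Numerical Analysis}

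\begin{table*}
\caption{\label{tab:tol}Amplitude ratios for a $2^+$ meson, from
Eq.~(\ref{eig}), and the tolerances of the three tests, from
Eqs.~(\ref{t1})--(\ref{t3}).}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
Channels $(-,+)$&$K$&$c$&$A_+/A_-$, $j=\frac32$&$A_+/A_-$, $j=\frac52$
&Rates&Sign&${\cal W}$\\ \hline
$D\pi,\ D^*\pi$&2&$1/5$&$\sqrt{3/2}$&$-\sqrt{2/3}$
&$5.8^\circ$&$39.2^\circ$&$45^\circ$\\
$D_1(2420)\pi,\ D_2^*(2460)\pi$&1&$4/5$&$3$&$-1/3$
&$26.6^\circ$&$18.4^\circ$&$45^\circ$\\
$D_1(2420)\pi,\ D_2^*(2460)\pi$&3&$-1/5$&$\sqrt{2/3}$&$-\sqrt{3/2}$
&$5.8^\circ$&$39.2^\circ$&$45^\circ$
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{tab:tol} lists the decay tests. The ratio used in
Ref.~\cite{gu} tolerates $5.8^\circ$. To judge this number we turn to
$D_2^*(2460)$. Its leading-order ratio
$\Gamma(D^+\pi^-)/\Gamma(D^{*+}\pi^-)$ is 2.27 \cite{gu}, while BaBar
measured $1.47\pm0.03\pm0.16$ \cite{babar}. The reduced ratio
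$|A_+/A_-|^2$ is thus $2.32$ instead of $3/2$, and
\begin{equation}
\delta_0\ge\arctan\sqrt{2.32}-\arctan\sqrt{1.5}
=(5.9\pm1.5)^\circ .
\end{equation}
If $D_2^*(3000)$ has breaking of this size, the two predicted ranges of
its $D^*\pi/D\pi$ ratio already meet.

Replacing the pion by another light meson does not help. A decay to $D$
requires $K=2$, and symmetry allows this multipole to dominate under
either hypothesis, which again gives $c=1/5$. Ratios with vector mesons
can do better only if the relative sizes of the multipoles $K=1,2,3$ are
measured or assumed.

The decays to the $\frac32^+$ doublet are much more discriminating. For
daughter masses of 2422 and 2461 MeV \cite{pdg}, the pion momenta are
683 and 653 MeV. The $P$-wave ratio is
\begin{equation}
\frac{\Gamma_P(D_1(2420)\pi)}{\Gamma_P(D_2^*(2460)\pi)}=
\begin{cases}0.125,& j=\frac32,\\ 10.1,& j=\frac52.\end{cases}
\label{81}
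\end{equation}
These values differ by a factor of 81, compared with $1.06/0.40=2.7$ in
Ref.~\cite{gu}. Even for $\delta=15^\circ$, the first stays below 0.5 and
the second above 2.5. An angular analysis is needed to remove the $F$
wave. The two daughters overlap in mass and both decay to $D^*\pi$. The
same analysis of $B\to D^*\pi\pi\pi$ can therefore measure their
relative phase, and hence ${\cal W}$, without a reference state.

The double ratio ${\cal D}$ uses the two final states already studied in
Refs.~\cite{lhcb,lhcb2}. For $\delta_0=10^\circ$, for example,
Eq.~(\ref{ref}) shows that its sign identifies $j$ for every
$\delta<33^\circ$.

The modes $D_1(2420)\pi$ and $D_2(2740)\pi$ were neglected in
Ref.~\cite{gu} as $F$- and $D$-wave decays. For $j=\frac52$, however, the
first is allowed in a $P$ wave. The second is allowed in an $S$ wave if
$D_2(2740)$ has $j'=\frac52$, as assumed there. The value $g_{ZH}=0.15$
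and the $D^+\pi^-$ fraction of 34.2\% found in that paper should thus be
read as upper limits.

We now evaluate the production bound. At leading order $\xi$ is the
$B\to D$ form factor $f_+$ normalized at zero recoil. We use its
dispersive expansion \cite{bgl} with the conventions and inputs of Bigi
and Gambino \cite{bg}:
\begin{gather}
\xi=e(z)\sum_{k\ge0}\frac{a_k}{a_0}z^k,\qquad \sum_ka_k^2\le1,
\label{bgl}\\
e(z)=\frac{(1-z_0z)^5}{(1+z)^2\sqrt{1-z}}
\prod_{i=1}^3\frac{1+\zeta_iz}{1+z/\zeta_i}.
\end{gather}
Here $z_0=0.06459$, and the three $B_c^*$ poles give
$\zeta_i=0.30838$, $0.55721$, $0.64838$. Their $N=4$ fit to lattice and
experimental data gives
\begin{gather}
a_0=0.01564(11),\qquad a_1=-0.0353(30),\nonumber\\
a_2=-0.044^{+0.022}_{-0.014},
\end{gather}
with central values $a_3=0.111$ and $a_4=-0.20$.

For $M=3214$ MeV and $m_B=5279.3$ MeV we have $u=0.05913$ and
$\kappa\equiv(w^2-1)/4=0.06680$. With $t=(1-x)/2$, the variable $z$
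satisfies $z/(1-z)^2=\kappa t$. The integrals follow from
\begin{gather}
z^k=\sum_{m\ge k}(-1)^{m-k}\frac km\binom{2m}{m-k}(\kappa t)^m,\\
\int_0^1\!dt\,t^mP_\ell(1-2t)=
\frac{(-1)^\ell\,(m!)^2}{(m-\ell)!\,(m+\ell+1)!},
\end{gather}
where $k\ge1$ and the second expression vanishes for $m<\ell$.

Let $\beta_k$ be the value of ${\cal S}_{5/2^+}$ obtained by putting
$z^k$ in place of $\xi$, and let $e_k$ be the Taylor coefficients of
$e(z)$. By linearity,
\begin{equation}
{\cal S}_{5/2^+}=\sum_k\frac{a_k}{a_0}\,C_k,\qquad
C_k=\sum_{i\ge0}e_i\beta_{k+i}.
\end{equation}
The numbers are in Table~\ref{tab:coef}. They can be checked with
$\xi=[2/(1+y)]^{3/2}$, for which $\xi_\ell\propto u^\ell$ and the strength
must vanish. This function equals
$1-6z+18z^2-38z^3+66z^4-102z^5+\cdots$, and the tabulated $\beta_k$
cancel to the accuracy shown.

\begin{table}
\caption{\label{tab:coef}Coefficients for the $\frac52^+$ strength at
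$M=3214$ MeV.}
\begin{ruledtabular}
\begin{tabular}{cccc}
$k$&$e_k$&$10^6\beta_k$&$10^6C_k$\\ \hline
0&$1$&$0$&$231$\\
1&$-6.889$&$20.458$&$-70.4$\\
2&$32.61$&$-1.612$&$18.1$\\
3&$-130.54$&$-4.884$&$-2.10$\\
4&$478.7$&$-0.5797$&$-0.337$\\
5&$-1669$&$-0.04807$&$-0.030$\\
6&$5650$&$-3.44\times10^{-3}$&\\
7&$-1.88\times10^4$&$-2.29\times10^{-4}$&\\
8&$6.19\times10^4$&$-1.5\times10^{-5}$&
\end{tabular}
\end{ruledtabular}
\end{table}

The central fit gives ${\cal S}_{5/2^+}=3.3\times10^{-4}$. For an upper
limit we discard the fitted $a_3$ and $a_4$ and bound all $a_{k\ge3}$ by
unitarity alone. Since $0<e(z)\le1$ on $[0,u]$, we have
$|C_k|\le3u^k(1+u)/(1-u)$, which controls $k\ge6$. The Cauchy--Schwarz
inequality and Eq.~(\ref{bgl}) then give
\begin{equation}
\Big|\sum_{k\ge3}a_kC_k\Big|\le2.14\times10^{-6}.
\end{equation}
We also move $a_0$, $a_1$ and $a_2$ by twice their quoted errors, each in
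the direction that raises the strength. This means $a_0=0.01542$,
$a_1=-0.0413$ and $a_2=0$, and it gives
\begin{equation}
{\cal S}_{5/2^+}<5.6\times10^{-4}.
\end{equation}

We take $|V_{cb}|=0.041$, $|V_{ud}|=0.974$, $f_\pi=130.2$ MeV,
$\tau_{B^-}=1.638$ ps \cite{pdg} and $|a_F|=1.07$ \cite{fact}.
Equation~(\ref{rate}) becomes
${\cal B}(B^-\to X^0\pi^-)=3.82\times10^{-3}P_X$, so that
\begin{equation}
{\cal B}(B^-\to X^0_{5/2^+}\pi^-)<2.2\times10^{-6}.\label{main}
\end{equation}
With the central form factor the limit is $1.3\times10^{-6}$. It applies
separately to the $2^+$ state and to a $3^+$ partner of the same mass.
Lowering $M$ by its combined error of 57 MeV raises it by about 30\%.

Multiplying by the $D^+\pi^-$ fraction of Ref.~\cite{gu} gives
\begin{equation}
{\cal B}_{\rm sig}<0.74\times10^{-6},\label{sigb}
\end{equation}
or $0.43\times10^{-6}$ with the central form factor. These are 37\% and
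22\% of the central value in Eq.~(\ref{sig}). They are reached only if
this one doublet exhausts the whole $\frac52^+$ strength.

There is no such tension for $j=\frac32$. The central fit gives
$\xi_1=0.0678$ and $\xi_2=0.0054$. Hence ${\cal S}_{3/2^+}=0.143$, and the
limit is $5.5\times10^{-4}$, about 440 times the central limit for
$j=\frac52$.

Two comparisons test the method. For $D_2^*(2460)$, where $\xi$ must be
extrapolated to $z=0.13$, we find ${\cal S}_{3/2^+}\simeq0.24$ and a
limit of $1.8\times10^{-3}$. The measured $D\pi$ and $D^*\pi$ modes
\cite{pdg}, completed by isospin, sum to $0.8\times10^{-3}$. Also, the
model values $1.9\times10^{-7}$ for $1F$ and $5.9\times10^{-7}$ for $2F$
in Ref.~\cite{bs} lie below Eq.~(\ref{main}).

Equation~(\ref{sigb}) does not exclude $j=\frac52$, for two reasons.
First, the published errors in Eq.~(\ref{sig}) are as large as the
excess. Second, the bound holds at leading order, which is the order used
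in Ref.~\cite{gu}, and the corrections can be large.

The $2^+$ amplitude comes from the second term of Eq.~(\ref{spinor}) and
vanishes as $(w-1)^2$. Angular momentum requires only one power of
$w-1$. Power corrections can thus be enhanced by $1/(w-1)\simeq8$ and may
exceed the leading term. The same mechanism is known for the $0^+$ state
\cite{llsw}. For instance, a $\frac32^+$ admixture of only $3^\circ$ could
double the largest allowed amplitude. The $3^+$ amplitude already has its
threshold power $(w-1)^{3/2}$ and is free of this enhancement. The decay
tests do not rely on the production calculation at all.

\section{Conclusion}

We have found the exact tolerance to symmetry breaking of the rate and
interference tests for the light spin of $D_2^*(3000)$. The $D^*\pi/D\pi$
ratio on which the $1F$ assignment was based tolerates only $5.8^\circ$.
The ratio in Eq.~(\ref{81}) tolerates $26.6^\circ$. The observable
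${\cal W}$ reaches the optimal $45^\circ$ and is corrected only at second
order in $1/m_c$.

We have also bounded the leading-order production of every $\frac52^+$
state at this mass, using the measured $B\to D$ form factor in place of
wave functions. The leading-order $1F$ description falls below the
central LHCb signal by a factor of at least 2.7. Experimental errors and
power corrections keep this from being an exclusion, and we do not claim
to have determined $j$.

A joint fit of $B^-\to D^+\pi^-\pi^-$ and $B^-\to D^{*+}\pi^-\pi^-$ that
resolves the state in both channels could determine it. Under the
condition in Eq.~(\ref{ref}), ${\rm Re}\,{\cal D}>0$ identifies a
$P$-wave state and ${\rm Re}\,{\cal D}<0$ an $F$-wave state.

\begin{thebibliography}{99}
\bibitem{lhcb} R.~Aaij {\it et al.} (LHCb), Phys. Rev. D {\bf 94},
072001 (2016).
\bibitem{gu} P.~Gupta and A.~Upadhyay, arXiv:1801.00404.
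\bibitem{wang} Z.-G.~Wang, Commun. Theor. Phys. {\bf 66}, 671 (2016).
\bibitem{3p0} J.-Z.~Wang, D.-Y.~Chen, Q.-T.~Song, X.~Liu and T.~Matsuki,
Phys. Rev. D {\bf 94}, 094044 (2016).
\bibitem{ccd} S.~Campanella, P.~Colangelo and F.~De Fazio,
arXiv:1810.04492.
\bibitem{bs} S.-H.~Zhang {\it et al.}, arXiv:2506.14140.
\bibitem{recent} J.~J.~Patel {\it et al.}, arXiv:2609.12568;
A.~Stadler and E.~P.~Biernat, arXiv:2607.25747.
\bibitem{lhcb2} R.~Aaij {\it et al.} (LHCb), Phys. Rev. D {\bf 101},
032005 (2020).
\bibitem{iw1} N.~Isgur and M.~B.~Wise, Phys. Rev. Lett. {\bf 66}, 1130
(1991).
\bibitem{ks} A.~Kernan and W.~M.~Smart, Phys. Rev. Lett. {\bf 17}, 832
(1966).
\bibitem{iw2} J.~D.~Bjorken, SLAC-PUB-5278 (1990); N.~Isgur and
M.~B.~Wise, Phys. Rev. D {\bf 43}, 819 (1991); A.~F.~Falk, Nucl. Phys. B
{\bf 378}, 79 (1992).
\bibitem{ur} N.~Uraltsev, Phys. Lett. B {\bf 501}, 86 (2001).
\bibitem{lor1} A.~Le Yaouanc, L.~Oliver and J.-C.~Raynal,
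arXiv:hep-ph/0210233; arXiv:hep-ph/0210231.
\bibitem{lor2} A.~Le Yaouanc, L.~Oliver and J.-C.~Raynal,
arXiv:0904.1942. For the overlap formalism for mesons see
arXiv:1407.1001.
\bibitem{hel} C.~W.~Helstrom, {\it Quantum Detection and Estimation
Theory} (Academic Press, 1976).
\bibitem{ag} M.~Ademollo and R.~Gatto, Phys. Rev. Lett. {\bf 13}, 264
(1964); M.~E.~Luke, Phys. Lett. B {\bf 252}, 447 (1990).
\bibitem{fact} M.~Neubert, Phys. Lett. B {\bf 418}, 173 (1998);
M.~Beneke, G.~Buchalla, M.~Neubert and C.~T.~Sachrajda, Nucl. Phys. B
{\bf 591}, 313 (2000); T.~Huber, S.~Kr\"ankl and X.-Q.~Li, JHEP
{\bf 09}, 112 (2016).
\bibitem{babar} P.~del Amo Sanchez {\it et al.} (BaBar), Phys. Rev. D
{\bf 82}, 111101 (2010).
\bibitem{pdg} S.~Navas {\it et al.} (Particle Data Group), Phys. Rev. D
{\bf 110}, 030001 (2024).
\bibitem{bgl} C.~G.~Boyd, B.~Grinstein and R.~F.~Lebed, Phys. Rev. D
{\bf 56}, 6895 (1997).
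\bibitem{bg} D.~Bigi and P.~Gambino, arXiv:1606.08030, Sec.~2.1 and
Table~4.
\bibitem{llsw} A.~K.~Leibovich, Z.~Ligeti, I.~W.~Stewart and M.~B.~Wise,
Phys. Rev. D {\bf 57}, 308 (1998).
\end{thebibliography}

\end{document}
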